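\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of Waiter-Client pancyclicity with linear bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of the $(q:1)$ Waiter-Client game on $K_n$, Waiter offers $q+1$ new edges and Client keeps one of them. Bednarska-Bzd\k{e}ga, Hefetz, Krivelevich and {\L}uczak proved that Waiter can force a pancyclic graph if $q\le cn$, where $c>0$ is a constant, while Client can avoid all cycles if $q\ge 1.1n$. We give a short, self-contained proof. Waiter forces a caterpillar and then six edges from every vertex to its spine. After that, each cycle length costs him one round. In a separate section we also shorten the proof of the phase transition for the largest component, due to the same authors.
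\end{abstract}

\section{Introduction}

Waiter-Client games are positional games which were introduced by Beck~\cite{Beck02} under the name Picker-Chooser. For a positive integer $q$, called the \emph{bias}, the $(q:1)$ game on $E(K_n)$ is played as follows. Waiter repeatedly selects $q+1$ edges that he has not selected before. Client takes one of them and Waiter takes the others. When fewer than $q+1$ edges are left, Waiter takes them all. Waiter tries to force some increasing property on Client's graph, and Client tries to avoid it.

Client ends up with about $n^2/(2q+2)$ edges, and a random graph needs order $n\ln n$ edges to be Hamiltonian. One might therefore expect Waiter to force a Hamilton cycle only up to a bias of order $n/\ln n$. Bednarska-Bzd\k{e}ga, Hefetz, Krivelevich and {\L}uczak~\cite{BHKL} showed that he can do so with a linear bias. He can even make Client's graph \emph{pancyclic}, that is, force a cycle of every length from $3$ to $n$. This is the main result of their paper, and we prove it in the following form.

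\begin{theorem}[{\cite[Theorem 1.4]{BHKL}}]\label{th:pan}
In the $(q:1)$ Waiter-Client game on $E(K_n)$ the following hold.
\begin{enumerate}[{\bf (i)}]
\item If $q\ge 1.1n$, then Client can avoid all cycles.
\item If $q\le 10^{-9}n$, then Waiter can force Client's graph to be pancyclic.
\end{enumerate}
\end{theorem}

Part (i) is a standard weight calculation, which we repeat for completeness. The difficulty lies in Part (ii), stated in~\cite{BHKL} with an unspecified constant. The proof there combines seven bipartite ``half-expanders'', each obtained from a winning criterion of Bednarska-Bzd\k{e}ga~\cite{BB} followed by a repair of the sets that fail to expand. Short cycles are found by depth-first search and Hall's theorem, separately for each residue modulo $4$. Hamiltonicity uses the connectivity game and P\'osa's rotations~\cite{Posa}. Finally, the whole construction is carried out on two disjoint vertex sets, which are then joined to produce the long cycles.

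Clemens, Gupta, Hamann, Haupt, Mikala\v{c}ki and Mogge~\cite{CGHHMM} used Theorem~\ref{th:pan} as a tool to force a Hamilton cycle in $n+O(q)$ rounds. Clemens, Hamann, Mogge and Parczyk~\cite{CHMP} extended the Hamiltonicity statement to randomly perturbed boards, again by first forcing a connected expander. Recently Nenadov~\cite{Nen} proved a general transference theorem from random sets to Waiter-Client games. For Hamiltonicity it gives a bias of order $n/\ln n$, so it does not imply Theorem~\ref{th:pan}.

The other principal result of~\cite{BHKL} is a phase transition at $q\approx n$. It is not needed for Theorem~\ref{th:pan}, but it has a short proof as well, which we include.

\begin{theorem}[{\cite[Theorem 1.1]{BHKL}}]\label{th:comp}
Let $0<\eps<1$. In the $(q:1)$ Waiter-Client game on $E(K_n)$ the following hold.
\begin{enumerate}[{\bf (i)}]
\item If $q\ge(1+\eps)n$, then Client can keep all his components of order at most $8\eps^{-2}\ln(n+1)$.
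\item If $q\le(1-\eps)n$, then Waiter can force a component of order at least $\min\{n,2\eps n-2\}$.
\end{enumerate}
\end{theorem}

Our proof of Theorem~\ref{th:pan}(ii) rests on three simplifications. First, Waiter gets expansion in one step, by offering only edges that do not increase a certain weight. Second, all small sets expand into the vertex set $K$ of a path which Client already owns. Hence \emph{every} superset of $K$ induces an expander, and a cycle can be grown one vertex at a time. This gives all long cycles and needs no connectivity argument. Third, two pendant edges at each vertex of the path give all short cycles, with no case distinction.

Several ingredients are borrowed. The weight method goes back to Erd\H{o}s and Selfridge~\cite{ES} and Beck~\cite{Beck08}. Our weight derandomizes the usual union bound showing that a few random edges at each vertex form an expander, a bound used for Maker-Breaker games by Krivelevich~\cite{Kri}. Closing cycles by rotations is due to P\'osa~\cite{Posa}. Forcing a given cycle length by offering $q+1$ translates of one chord is an idea from~\cite{BHKL}.

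\section{Preliminaries}

We write $V=V(K_n)$ and denote Client's current graph by $G_C$. An edge is \emph{free} if it has not been offered. For a graph $G$ and $S,B\subseteq V(G)$, let $N_G(S,B)$ be the set of vertices of $B\setminus S$ with a neighbor in $S$, and let $N_G(S)=N_G(S,V(G))$. Once Waiter has reached his goal, he finishes the game arbitrarily.

We need two classical lemmas, and we prove both. The first is the Erd\H{o}s--Selfridge criterion for Client (see~\cite{Beck08,BHKL}).

\begin{lemma}\label{lem:client}
Let $\cF$ be a finite family of not necessarily distinct subsets of $E(K_n)$, and give each member $A$ a coefficient $c_A\ge0$. Client can ensure that, at the end of the game,
\[
\sum_{A\in\cF:\ A\subseteq E(G_C)}c_A\le\sum_{A\in\cF}c_A(q+1)^{-|A|}.
\]
\end{lemma}

\begin{proof}
Give $A$ weight $0$ if Waiter owns one of its edges, and weight $c_A(q+1)^{-|A\setminus E(G_C)|}$ otherwise. Fix an offer and average over Client's $q+1$ replies. If $A$ contains at most one offered edge, its average new weight equals its old weight. If it contains more, its new weight is $0$. So Client always has a reply that does not increase the total weight, and the leftover edges taken by Waiter cannot increase it either. The two sides of the inequality are the final and the initial total weight.
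\end{proof}

The second is P\'osa's lemma~\cite{Posa}, which we need only for Hamilton paths.

\begin{lemma}\label{lem:posa}
Let $t\ge1$, and let $G$ be a graph with a Hamilton path such that $|N_G(S)|>2|S|$ whenever $1\le|S|\le t$. Then more than $t^2/2$ pairs of vertices are joined by Hamilton paths of $G$.
\end{lemma}

\begin{proof}
Fix a Hamilton path $P$ starting at $u$. Given a Hamilton path from $u$ to $z$ and an edge $xz$ of $G$, let $y$ be the successor of $x$ on the path. Replacing $xy$ by $xz$ gives a Hamilton path from $u$ to $y$ (the same path if $y=z$). Call this a \emph{rotation with pivot $x$}. Let $S$ be the set of last vertices of the paths obtained from $P$ by zero or more rotations.

Every $x\in N_G(S)$ is a pivot in some sequence of rotations starting from $P$. A rotation changes the path-neighbors only of its pivot and of vertices of $S$. So when $x$ is first used as a pivot in that sequence, it has the same path-neighbors as in $P$, and one of them becomes the last vertex. Thus $x$ is adjacent on $P$ to a vertex of $S$. It follows that $|N_G(S)|\le2|S|$, and hence $|S|>t$.

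Each of these more than $t$ vertices starts a Hamilton path. By the same argument, each is joined by Hamilton paths to more than $t$ vertices.
\end{proof}

We prove Theorem~\ref{th:pan} in Section~\ref{sec:pan} and Theorem~\ref{th:comp} in Section~\ref{sec:comp}. Section~\ref{sec:open} lists some remaining questions.

\section{Hamiltonicity and pancyclicity}\label{sec:pan}

We begin with Client's side.

\begin{proof}[Proof of Theorem~\ref{th:pan}(i)]
There are at most $n^k/(2k)$ cycles of length $k$ in $K_n$. By Lemma~\ref{lem:client}, with all coefficients equal to $1$, Client can keep the number of his cycles at most
\[
\sum_{k\ge3}\frac1{2k}\Big(\frac{10}{11}\Big)^k<\frac12\Big(\ln 11-\frac{10}{11}\Big)<1.\qedhere
\]
\end{proof}

The next lemma is the heart of Waiter's strategy. It says that if every vertex has a private supply of edges into a set $K$, then six rounds per vertex make all small sets expand into $K$.

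\begin{lemma}\label{lem:exp}
Let $K\subseteq V$. Suppose that each $v\in V$ has a set $F_v$ of at least $n/12+6(q+1)$ free edges from $v$ to $K$, and that these sets are pairwise disjoint. Then, in $6n$ rounds and offering only edges of these sets, Waiter can ensure that
\begin{equation}\label{eq:exp}
|N_{G_C}(S,K)|>2|S|\qquad\text{for every $S\subseteq V$ with $1\le|S|\le n/4000$.}
\end{equation}
\end{lemma}

\begin{proof}
Waiter plays six rounds \emph{at} each vertex $v$, in which he offers edges of $F_v$. If Client takes $vy$ in a round at $v$, we call $y$ a \emph{choice} of $v$.

A \emph{trap} is a pair $(S,T)$ with $S\subseteq T\subseteq V$, $1\le|S|\le n/4000$ and $|T|=3|S|$. It is \emph{alive} if all choices of vertices of $S$ made so far lie in $T$. Define its weight to be
\[
w(S,T)=(12|T|/n)^{r}
\]
if it is alive and $0$ otherwise, where $r$ is the number of rounds still to be played at vertices of $S$. There are at most $\binom n{3s}2^{3s}\le(2n/s)^{3s}$ traps with $|S|=s$. So the total weight is initially at most
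\[
\sum_{1\le s\le n/4000}\Big(\frac{2n}s\Big)^{3s}\Big(\frac{36s}n\Big)^{6s}
=\sum_{1\le s\le n/4000}\Big(\frac{2592s}n\Big)^{3s}
\le\sum_{s\ge1}\Big(\frac23\Big)^{3s}<1.
\]

A round at $v$ affects only the traps with $v\in S$. Let $W$ be their total weight before the round. If the choice made in this round is $y$, their total weight becomes
\[
W_y=\sum_{(S,T):\ v\in S,\ y\in T}\frac{n}{12|T|}\,w(S,T).
\]
Since $\sum_{y\in V}W_y=nW/12$, at most $n/12$ vertices $y$ satisfy $W_y>W$. At least $n/12+q+1$ edges of $F_v$ are still free, so Waiter can offer $q+1$ edges $vy$ with $W_y\le W$. Whichever one Client takes, the total weight does not increase.

After the last round a live trap would have weight $1$, so no trap is alive. If some $S$ violated~\eqref{eq:exp}, we could extend $S\cup N_{G_C}(S,K)$ to a set $T$ of size $3|S|$. As all choices lie in $K$, the trap $(S,T)$ would be alive, a contradiction.
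\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pan}(ii)]
Since $q\ge1$, we have $n\ge10^9$ and $q+1\le2\cdot10^{-9}n$. Put $m=\lfloor n/10\rfloor$ and $\ell=3m+q$. Fix an equipartition $V=V_0\cup V_1\cup V_2$, with indices modulo $3$. The \emph{forward edges} of $v\in V_j$ are the edges from $v$ to $V_{j+1}$. No edge is a forward edge of two vertices. Waiter plays in four stages.

\medskip
\noindent\textbf{Stage I (a caterpillar).} Waiter picks $v_1\in V_1$. For $i=1,\dots,\ell$ he plays three rounds in which he offers forward edges of $v_i$ leading to isolated vertices of $G_C$. The three new neighbors of $v_i$ are named $a_i$, $b_i$ and $v_{i+1}$. Let $K=\{v_1,\dots,v_{3m}\}$.

\medskip
\noindent\textbf{Stage II (expansion).} Waiter ensures~\eqref{eq:exp} by Lemma~\ref{lem:exp}, where $F_v$ is the set of free forward edges of $v$ leading to $K$.

\medskip
\noindent\textbf{Stage III (short cycles).} For each $k$ with $3\le k<3m$, Waiter plays one round in which he offers the edges $a_ib_{i+k-3}$, $1\le i\le q+1$.

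\medskip
\noindent\textbf{Stage IV (long cycles).} Fix sets $K=U_{3m}\subset U_{3m+1}\subset\dots\subset U_n=V$ with $|U_k|=k$. For $k=3m,\dots,n$, Waiter plays one round in which he offers $q+1$ free edges, each joining the ends of some Hamilton path of $G_C[U_k]$.

\medskip
We check that each stage can be carried out and that all cycle lengths appear.

In Stage I we have $v_i\in V_i$ for every $i$. Thus each class contains at most $3\lceil\ell/3\rceil+1\le\ell+3$ vertices of the growing tree, which leaves at least $\lfloor n/3\rfloor-\ell-3\ge3(q+1)$ isolated vertices in it. This is enough for the three rounds at $v_i$, since no forward edge of $v_i$ was offered before them.

The set $K$ has exactly $m$ vertices in each class, and Stage I uses at most $3(q+1)$ forward edges of any vertex. Hence $|F_v|\ge m-3(q+1)\ge n/12+6(q+1)$ for every $v$, and Lemma~\ref{lem:exp} applies in Stage II.

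Every edge offered in the first two stages has an end in $\{v_1,\dots,v_\ell\}$. So all the edges $a_ib_j$ are free when Stage III begins, and different values of $k$ use different edges. The indices are in range because $i+k-3\le q+3m=\ell$. Whichever edge $a_ib_{i+k-3}$ Client takes, he completes the cycle $a_iv_iv_{i+1}\dots v_{i+k-3}b_{i+k-3}$ of length $k$.

For Stage IV we show by induction on $k$ that the round for $k$ can be played and makes $G_C[U_k]$ Hamiltonian. Before this round, $G_C[U_k]$ has a Hamilton path. For $k=3m$ it is $v_1\dots v_{3m}$. For larger $k$, the vertex of $U_k\setminus U_{k-1}$ has a neighbor in $K$ by~\eqref{eq:exp}, and so it can be attached to the Hamilton cycle of $G_C[U_{k-1}]$. Since $K\subseteq U_k$, property~\eqref{eq:exp} also shows that $G_C[U_k]$ satisfies the hypothesis of Lemma~\ref{lem:posa} with $t=n/4000$. Hence more than $t^2/2>3\cdot10^{-8}n^2$ pairs are joined by Hamilton paths of $G_C[U_k]$. On the other hand, the four stages have at most $3\ell+6n+n\le8n$ rounds in all, which use at most $8n(q+1)\le1.6\cdot10^{-8}n^2$ edges. So at least $q+1$ of these pairs are free. Waiter offers them, and Client closes a cycle with vertex set $U_k$.

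Client now has a cycle of every length from $3$ to $n$.
\end{proof}

\section{The largest component}\label{sec:comp}

The proof of Theorem~\ref{th:comp}(i) in~\cite{BHKL} counts tuples of paths whose union is a tree. We replace this count by a generating function, in the spirit of the tree-graph inequalities of Aizenman and Newman~\cite{AN}.

\begin{proof}[Proof of Theorem~\ref{th:comp}(i)]
Define $\lambda>0$ by
\[
\ln(1+\lambda)=\ln(1+\eps)-\frac{\eps}{1+\eps}=\int_0^\eps\frac{x\,dx}{(1+x)^2}\ge\frac{\eps^2}8 .
\]
A \emph{marked tree} is a rooted tree $T\subseteq K_n$ together with a set of marked vertices that includes every childless vertex. If $j$ vertices are marked, put $c_T=\lambda^j$. Let $f_h(v)$ be the sum of $c_T(q+1)^{-e(T)}$ over the marked trees with root $v$ and height less than $h$, so that $f_0(v)=0$.

A marked tree is determined by whether its root is marked and by the marked trees rooted at the children of the root. An unmarked root without children is excluded. By induction on $h$ we get $f_h\le\eps$, because
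\[
f_{h+1}(v)\le(1+\lambda)\prod_{u\ne v}\Big(1+\frac{f_h(u)}{q+1}\Big)-1\le(1+\lambda)e^{\eps/(1+\eps)}-1=\eps .
\]
By Lemma~\ref{lem:client}, Client can keep the sum of $c_T$ over the marked trees in $G_C$ at most $\eps n$.

Take a rooted spanning tree of a component of $G_C$ of order $k$. Each nonempty set $A$ of its vertices gives a different marked tree: take the paths from the root to $A$, and mark $A$. Therefore $(1+\lambda)^k-1\le\eps n$, which gives $k\le8\eps^{-2}\ln(n+1)$.
\end{proof}

For Part (ii) we use essentially the strategy of~\cite{BHKL}. Describing it by a queue merges its two stages and shortens the verification.

\begin{proof}[Proof of Theorem~\ref{th:comp}(ii)]
Put $r=n-q-1\ge\eps n-1$ and $s=\min\{n,2r\}$. We may assume that $r\ge1$, and then $r\le s-1$. Waiter forces a tree $T$ on $s$ vertices. He starts with a one-vertex tree and a queue of $r$ other vertices. Call a vertex \emph{active} if it is neither in $T$ nor in the queue.

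In round $t$, for $1\le t\le s-1$, the tree has $t$ vertices. Waiter releases the first vertex $u$ of the queue, which becomes active, and offers $q+1$ free edges between $T$ and the active vertices. Client's choice adds a vertex to $T$. If $t\le s-r-1$, Waiter then appends an active vertex to the queue. One exists, since $n-t-1\ge r$ vertices are outside $T$ and only $r-1$ are in the queue.

It remains to count the available edges in round $t$. After the release the queue has length $\min\{r-1,s-1-t\}$. Edges with both ends outside $T$ are never offered, so every active vertex has a free edge to the newest vertex of $T$. Moreover, no edge at $u$ was offered while $u$ was in the queue, and $u$ has been there since the start if $t\le r$, and since the end of round $t-r$ otherwise. So $u$ has free edges to the $\min\{t,r\}$ newest vertices of $T$. The number of available edges is therefore at least
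\[
\min\{t,r\}+(n-t-1)-\min\{r-1,s-1-t\}.
\]
This is at least $n-r$ if $t\le r$, and at least $n+r-s\ge n-r$ if $t>r$. Since $n-r=q+1$, Waiter can play every round.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

\noindent\textbf{The constant.} We have not optimized the constant $10^{-9}$ in Theorem~\ref{th:pan}. Client can avoid a Hamilton cycle when $q\ge0.49n$ and $n$ is large~\cite[Proposition 1.5]{BHKL}. We do not know the asymptotic value of the threshold bias for Hamiltonicity, or whether it equals the one for pancyclicity.

\medskip
\noindent\textbf{Avoiding cycles.} It is conjectured in~\cite{BHKL} that $1.1$ in Theorem~\ref{th:pan}(i) can be replaced by any constant greater than $1$. The calculation above cannot give this, since $\sum_{k\ge3}x^k/(2k)$ is unbounded as $x$ tends to $1$.

\end{document}
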